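\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bi}[2]{{#1\text{-}#2}}

\begin{document}
\begin{abstract}
Chuang and Lazarev showed that a map $A\to B$ of dg algebras is a homotopy epimorphism exactly when the multiplication $\mu\colon B\otimes_AB\to B$ is an equivalence. We prove a form of this theorem for monoidal $\infty$-categories that requires no additivity. For topological monoids, and more generally for $\infty$-categories, we determine the homotopy epimorphisms completely: the fibres of $\mu$ must be acyclic, and their fundamental groups must be normally generated by certain commutators. The second condition does not follow from the first, even for discrete monoids. We also show that the original theorem holds for $E_n$-algebras only if $n=1$ or $n=\infty$.
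\end{abstract}
\title{Homotopy epimorphisms without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
A morphism $X\to Y$ is an \emph{epimorphism} when maps out of $Y$ are determined by their restrictions to $X$. For algebraic structures this is often much weaker than surjectivity, and the definition is hard to check because it involves every possible target. For rings \cite{Sil} and for monoids \cite{Isb} there is a remedy: $f\colon A\to B$ is an epimorphism if and only if the multiplication $\mu\colon B\otimes_AB\to B$ is bijective.

In an $\infty$-category one asks instead that each restriction map $\Map(Y,W)\to\Map(X,W)$ be an inclusion of path components, and speaks of a \emph{homotopy epimorphism}. For spaces these are the acyclic maps \cite{Rap}. A map of algebras whose derived multiplication $\mu$ is an equivalence is called a \emph{homological epimorphism}. Chuang and Lazarev \cite[Theorem 4.4]{CL} proved that the two notions agree for dg algebras, and asked whether a general categorical principle lies behind this \cite[Remark 4.2]{CL}. Ramzi \cite[Appendix B]{Ram} considered the same question in terms of module categories. The strongest result known to us is due to Bambozzi \cite{Bam}. In a monoidal $\infty$-category with well-behaved geometric realizations, homological epimorphisms are homotopy epimorphisms; the converse holds in the additive case, and it fails for topological monoids. This leaves two questions. What does a homotopy epimorphism imply about $\mu$ when there is no additivity? And which maps of topological monoids are homotopy epimorphisms?

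Our first main result, Theorem \ref{thm:general}, answers the first question. Equivalences and homotopy epimorphisms are the cases $n=-2$ and $n=-1$ of the notion of an $n$-cotruncated map. We show that, in a monoidal $\infty$-category with pullbacks and well-behaved geometric realizations, the least such $n$ for $f$ and for $\mu$ differ by at most one. In particular
\begin{equation}\label{eq:chain}
\mu\text{ is an equivalence}\ \Longrightarrow\ f\text{ is a homotopy epimorphism}\ \Longrightarrow\ \mu\text{ is a homotopy epimorphism},
\end{equation}
where $\mu$ is regarded as a map of bimodules. In a stable $\infty$-category the two outer conditions coincide. The theorem of Chuang and Lazarev, and the stable case of that of Bambozzi, follow at once.

Our second main result, Theorem \ref{thm:main}, answers the second question. More generally, it describes all homotopy epimorphisms of $\infty$-categories. A functor is one if and only if its spaces of factorizations, which are the fibres of $\mu$, are acyclic and their fundamental groups are normally generated by commutators of Eckmann--Hilton type. This is a homotopical counterpart of Isbell's theorem for monoids.

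It is natural to hope that the condition on fundamental groups is redundant, so that the second implication in \eqref{eq:chain} is reversible. This is so in the stable case and for topological groups. We show in Theorem \ref{thm:counter} that it is false for monoids: there is a map of discrete monoids $A\to B$ that is not a homotopy epimorphism, although $\ZZ[A]\to\ZZ[B]$ is a homological epimorphism. Thus neither implication in \eqref{eq:chain} can be reversed. We do not obtain an exact criterion for an arbitrary monoidal $\infty$-category.

Finally, Theorem \ref{thm:En} shows that even over a field the theorem of Chuang and Lazarev fails for $E_n$-algebras whenever $1<n<\infty$.

\subsection{Notation and conventions}
We use the language of \cite{HA}. Limits, colimits, fibres and relative tensor products are understood in the homotopical sense, unless a derived tensor product of ordinary modules is indicated by $\otimes^{\mathbb L}$. A topological monoid is an associative algebra in the $\infty$-category of spaces. The classifying space of an $\infty$-category $\cC$ is $|\cC|$, and $\cC(x,y)$ is a mapping space in $\cC$. A space is \emph{acyclic} if it has the integral homology of a point, and a map is acyclic if its fibres are. We write $\Map_{\bi RS}$ for spaces of maps of $R$-$S$-bimodules and $\Map_S$ for spaces of maps of right $S$-modules. Gradings are homological.

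\section{Cotruncated maps and acyclic maps}
A map of spaces is $n$-truncated if its fibres are. Here a $(-2)$-truncated space is contractible, and a $(-1)$-truncated space is empty or contractible. For $n\ge-1$, a map is $n$-truncated if and only if the maps it induces on spaces of paths are $(n-1)$-truncated.

\begin{defi}
A morphism $X\to Y$ of an $\infty$-category is \emph{$n$-cotruncated} if $\Map(Y,W)\to\Map(X,W)$ is $n$-truncated for every $W$. It is \emph{cotruncated} if this holds for some $n$, and a \emph{homotopy epimorphism} if it holds for $n=-1$.
\end{defi}

Suppose that pushouts exist and $n\ge-1$. Then $X\to Y$ is $n$-cotruncated if and only if its codiagonal $Y\sqcup_XY\to Y$ is $(n-1)$-cotruncated. So functors preserving pushouts preserve $n$-cotruncated maps, and reflect them if they are also conservative. Homotopy epimorphisms are stable under cobase change, and a homotopy epimorphism with a left inverse is an equivalence. The following facts are standard.

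\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item A cotruncated map in a stable $\infty$-category is an equivalence.
\item A map of spaces is cotruncated if and only if it is a homotopy epimorphism, if and only if it is acyclic.
\item Let $\phi\colon T\to S$ and $\theta\colon T\to H$ be maps of diagrams of spaces, with $\phi$ objectwise acyclic. If $\theta$ is objectwise trivial on the fundamental groups of the fibres of $\phi$, then $\theta$ factors through $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
In a stable $\infty$-category, passing to the codiagonal suspends the cofibre. This proves (1). In spaces it replaces each fibre by its unreduced suspension. An acyclic space has contractible suspension, and a space with a contractible iterated suspension is acyclic. This proves (2).

In (3), a factorization exists at each object by the universal property of acyclic maps \cite[Proposition 3.1]{HH}. Hence $H\to H\sqcup_TS$ is objectwise a homotopy epimorphism with a left inverse. It is therefore an equivalence of diagrams, and its inverse gives the factorization.
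\end{proof}

\section{Homotopy and homological epimorphisms in monoidal $\infty$-categories}
Let $\cV$ be a monoidal $\infty$-category that has geometric realizations, preserved by the tensor product in each variable. Fix a map $f\colon A\to B$ of algebras in $\cV$, and regard $\mu\colon B\otimes_AB\to B$ as a map of $B$-bimodules.

We need two general facts. First, after enlarging the universe, $\cV$ is a full monoidal subcategory of a presentably monoidal $\infty$-category $\widehat\cV$, and the inclusion preserves geometric realizations and all limits that exist \cite[\S4.8.1]{HA}. Second, an object $X$ of a presentable left $\widehat\cV$-module has an endomorphism algebra $\End(X)$ in $\widehat\cV$, and $\Map(R,\End(X))$ is the space of left $R$-module structures on $X$ \cite[\S4.7.1]{HA}. An algebra $D$, viewed as a right $D$-module, has $\End(D)\simeq D$. As in \cite{Ram}, we use this to pass from algebras to modules.

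\begin{lem}\label{lem:paths}
Let $g,h\colon B\to D$ be algebra maps, and let ${}_hD_g$ be $D$ with $B$ acting through $h$ on the left and $g$ on the right. The map from the space of paths from $g$ to $h$ to the space of paths from $gf$ to $hf$ is a base change of
\[
\mu^*\colon\Map_{\bi BB}(B,{}_hD_g)\to\Map_{\bi BB}(B\otimes_AB,{}_hD_g).
\]
\end{lem}
\begin{proof}
View $g$ and $h$ as left $B$-module structures ${}_gD$ and ${}_hD$ on the right $D$-module $D$. Forgetting a module structure is conservative, so the space of paths from $g$ to $h$ is the fibre of $\Map_{\bi BD}({}_gD,{}_hD)\to\Map_D(D,D)$ over the identity. The same holds for $A$. Thus the map in question is a base change of $\Map_{\bi BD}({}_gD,{}_hD)\to\Map_{\bi AD}({}_gD,{}_hD)$. This last map is precomposition with the counit $B\otimes_A{}_gD\to{}_gD$, which is $\mu\otimes_B{}_gD$. By adjunction it is $\mu^*$.
\end{proof}

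The next construction takes the place of the square-zero extensions used in the additive case. Informally, it is the algebra of pairs $(b,b')$ with $mb=b'm$, for a given element $m$ of a bimodule.

\begin{lem}\label{lem:test}
Suppose that $\cV$ has pullbacks. Let $M$ be a $B$-bimodule and $\phi\colon B\to M$ a map of right $B$-modules. There is an algebra $E$ in $\cV$, with two algebra maps to $B$, that has the following property. For an algebra map $r\colon R\to B$, the fibre of $\Map(R,E)\to\Map(R,B)^2$ over $(r,r)$ is, naturally in $r$, the fibre of
\[
\Map_{\bi RB}(B,M)\to\Map_B(B,M)
\]
over $\phi$.
\end{lem}
\begin{proof}
Regard $\phi$ as an object of the $\infty$-category of arrows of right $B$-modules in $\widehat\cV$, on which $\widehat\cV$ acts pointwise from the left. A left $R$-module structure on $\phi$ consists of such structures on $B$ and $M$ together with an $R$-linear refinement of $\phi$. Taking source and target gives algebra maps from $\End(\phi)$ to $\End(B)\simeq B$ and to $\End(M)$. The left action on $M$ gives an algebra map $B\to\End(M)$. The algebra
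\[
E=\End(\phi)\times_{\End(M)}B
\]
then has the stated property.

It remains to see that $E$ lies in $\cV$. The object of right $B$-module maps from $B$ to $M$ is $M$, so the underlying object of $\End(\phi)$ is $B\times_M\End(M)$. Hence that of $E$ is $B\times_MB$, which is in $\cV$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $n\ge-1$.
\begin{enumerate}
\item If $\mu$ is $(n-1)$-cotruncated, then $f$ is $n$-cotruncated.
\item Suppose that $\cV$ has pullbacks. If $f$ is $n$-cotruncated, then so is $\mu$.
\end{enumerate}
In particular, when $\cV$ has pullbacks, $f$ is cotruncated if and only if $\mu$ is, and \eqref{eq:chain} holds.
\end{theorem}
\begin{proof}
In (1), Lemma \ref{lem:paths} shows that $\Map(B,D)\to\Map(A,D)$ is $(n-1)$-truncated on spaces of paths. It is therefore $n$-truncated.

For (2), take $M$, $\phi$ and $E$ as in Lemma \ref{lem:test}. The horizontal maps in
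\[
\xymatrix{\Map(B,E)\ar[r]\ar[d]&\Map(A,E)\ar[d]\\ \Map(B,B)^2\ar[r]&\Map(A,B)^2}
\]
are $n$-truncated. So the induced map between the vertical fibres over $(\id,\id)$ and $(f,f)$ is $n$-truncated. By the lemma, it is obtained from
\[
\Map_{\bi BB}(B,M)\to\Map_{\bi AB}(B,M)\simeq\Map_{\bi BB}(B\otimes_AB,M)
\]
by taking fibres over $\phi\in\Map_B(B,M)$. As $\phi$ is arbitrary, the displayed map, which is $\mu^*$, is $n$-truncated.
\end{proof}

The case $n=-1$ of (1) is in \cite{Bam}. So is the equivalence of the first two conditions in the next corollary, which for dg algebras is \cite[Theorem 4.4]{CL}.

\begin{cor}\label{cor:stable}
Suppose that $\cV$ is stable and its tensor product is exact in each variable. The following are equivalent: $f$ is a homological epimorphism; $f$ is a homotopy epimorphism; $f$ is cotruncated.
\end{cor}
\begin{proof}
The $\infty$-category of $B$-bimodules is stable, so Theorem \ref{thm:general} and Lemma \ref{lem:basic}(1) apply.
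\end{proof}

\begin{cor}\label{cor:spaces}
For a map $f$ of topological monoids the following are equivalent: $\mu$ is an acyclic map of spaces; $f$ is $0$-cotruncated; $f$ is cotruncated.
\end{cor}
\begin{proof}
The forgetful functor from bimodules to spaces is conservative and preserves pushouts. Now use Theorem \ref{thm:general} and Lemma \ref{lem:basic}(2).
\end{proof}

\section{Homotopy epimorphisms of $\infty$-categories and monoids}
Let $F\colon\cA\to\cB$ be a functor of small $\infty$-categories and $u\colon x\to y$ a morphism of $\cB$. Let $\cB_u=(\cB_{x/})_{/u}$ be the $\infty$-category of factorizations $x\xrightarrow{v}z\xrightarrow{w}y$ of $u$. It has an initial and a terminal object. Put
\[
\cA_u=\cA\times_\cB\cB_u,\qquad Z(u)=|\cA_u|.
\]
The \emph{space of factorizations} $Z(u)$ is the fibre over $u$ of the composition map
\[
\mu\colon T(x,y)=\int^{a\in\cA}\cB(Fa,y)\times\cB(x,Fa)\to\cB(x,y).
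\]
For a map of monoids, viewed as $\infty$-categories with one object, this is the multiplication $B\otimes_AB\to B$.

A factorization $u=wv$ through an object $z$ gives a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{Z(\id_z)\ar[r]\ar[d]&Z(v)\ar[d]\\ Z(w)\ar[r]&Z(u).}}
\end{equation}
For $p\in Z(\id_z)$ we can take the commutator in $\pi_1(Z(u),p)$ of a loop coming from $\pi_1(Z(v),p)$ with one coming from $\pi_1(Z(w),p)$. We call these elements \emph{interchange commutators}.

\begin{defi}
The functor $F$ is \emph{acyclic} if every $Z(u)$ is acyclic. In that case $\Gamma(u)$ denotes the quotient of $\pi_1Z(u)$ by the normal subgroup generated by the interchange commutators, for all factorizations of $u$ and all $p$.
\end{defi}

\begin{lem}\label{lem:local}
If $F$ is a homotopy epimorphism, then so is each $\cA_u\to\cB_u$, and $F$ is acyclic.
\end{lem}
\begin{proof}
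The functor $\cB_u\to\cB$ is a composite of a right and a left fibration. These are exponentiable, so pullback along them preserves colimits \cite{AF}. This gives the first claim. Applying the left adjoint $|-|$, we find that $Z(u)\to|\cB_u|\simeq *$ is a homotopy epimorphism. So $Z(u)$ is acyclic.
\end{proof}

\begin{lem}\label{lem:suff}
If $F$ is acyclic and every $\Gamma(u)$ is trivial, then $F$ is a homotopy epimorphism.
\end{lem}
\begin{proof}
Let $g,h\colon\cB\to\cC$ be functors, and put $H(x,y)=\cC(gx,hy)$. We work with functors from $\cB^{\mathrm{op}}\times\cB$ to spaces. The functor $T$ is the left Kan extension of $\cA(-,-)$. So the end formula for natural transformations \cite[Proposition 5.1]{GHN} identifies the restriction map $\Nat(g,h)\to\Nat(gF,hF)$ with
\[
\mu^*\colon\Map(\cB(-,-),H)\to\Map(T,H).
\]
Since $\mu$ is objectwise a homotopy epimorphism, this map is an inclusion of components. It suffices to show that every \emph{equivalence} $\theta\colon gF\to hF$ is in its image. Indeed, the extensions of $\theta$ and $\theta^{-1}$ are then mutually inverse, so that $\Map(\cB,\cC)\to\Map(\cA,\cC)$ is an equivalence on spaces of paths.

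The map $\hat\theta\colon T\to H$ corresponding to $\theta$ sends $x\xrightarrow{s}Fa\xrightarrow{r}y$ to $h(r)\theta_ag(s)$. We first check that it takes any point $p=(z\xrightarrow{s}Fa\xrightarrow{r}z)$ of $Z(\id_z)$ to an equivalence $gz\to hz$. The space $Z(sr)$ is connected, and comparing its points $(\id,sr)$ and $(sr,\id)$ gives $h(sr)\theta_a\simeq\theta_ag(sr)$. Since $rs\simeq\id$, it follows that $g(r)\theta_a^{-1}h(s)$ is inverse to $\hat\theta(p)$.

Now consider a factorization $u=wv$ through $z$, and use $\hat\theta(p)$ to identify $gz$ and $hz$ with a single object $c$. Then $\hat\theta$ maps the square \eqref{eq:square}, based at $p$, to the square
\[
\xymatrix{\cC(c,c)\ar[r]\ar[d]&\cC(gx,c)\ar[d]\\ \cC(c,hy)\ar[r]&\cC(gx,hy)}
\]
given by composition with $g(v)$ and $h(w)$, based at $\id_c$. The two maps to $\cC(gx,hy)$ are the restrictions to the two axes of the composition map
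\[
\cC(c,hy)\times\cC(gx,c)\to\cC(gx,hy).
\]
Their images on fundamental groups therefore commute. Thus $\hat\theta$ kills all interchange commutators, and hence all of $\pi_1Z(u)$. By Lemma \ref{lem:basic}(3), $\hat\theta$ factors through $\mu$.
\end{proof}

For the converse we construct two functors whose restrictions are equivalent, in such a way that the equivalence extends only if $\Gamma(u)$ is trivial.

\begin{lem}\label{lem:nec}
If $F$ is a homotopy epimorphism, then every $\Gamma(u)$ is trivial.
\end{lem}
\begin{proof}
Write $\bar F\colon\cP\to\cQ$ for $\cA_u\to\cB_u$. By Lemma \ref{lem:local} it is a homotopy epimorphism, and all spaces of factorizations are connected. Put $X=|\cP|$ and $\Gamma=\Gamma(u)$, and let $\kappa\colon X\to B\Gamma$ induce the quotient map on fundamental groups. Paths in spaces mapping to $X$ will be compared through their images in the fundamental groupoid of $B\Gamma$.

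For an object $q=(x\xrightarrow{v}z\xrightarrow{w}y)$ of $\cQ$, put
\[
X_{\le q}=Z(v)\simeq|\cP\times_\cQ\cQ_{/q}|,\qquad X_{\ge q}=Z(w)\simeq|\cP\times_\cQ\cQ_{q/}|,\qquad X_q=Z(\id_z).
\]
The first space is covariant in $q$ and the second contravariant. For $m\colon q\to q'$, let $X_m$ be the space of factorizations of the underlying morphism $z\to z'$. It receives maps from $X_q$ and $X_{q'}$, and it maps to both $X_{\le q'}$ and $X_{\ge q}$. Fix a point $o$ of $X_1$, where $1$ is the terminal object of $\cQ$. It determines compatible points of all the $X_{\ge q}$, and we identify $\Gamma$ with $\pi_1(B\Gamma,o)$.

\emph{The first functor.} For $p\in X_q$, let $G_p$ be the image of $\pi_1(X_{\le q},p)$ in $\pi_1(B\Gamma,p)$. Choose a path $\rho$ from $p$ to $o$ in $X_{\ge q}$, and define an injective homomorphism
\[
c_p\colon G_p\to\Gamma,\qquad c_p(\alpha)=\rho\alpha\rho^{-1}.
\]
Two choices of $\rho$ differ by a loop in $X_{\ge q}$. Such a loop commutes with $G_p$, because interchange commutators vanish in $\Gamma$. So $c_p$ does not depend on $\rho$.

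Let $m\colon q\to q'$, and let $\gamma$ be a path in $X_m$ from $p\in X_q$ to $p'\in X_{q'}$. Then
\begin{equation}\label{eq:transport}
\gamma G_p\gamma^{-1}\subset G_{p'},\qquad c_{p'}(\gamma\alpha\gamma^{-1})=c_p(\alpha)\quad\text{for }\alpha\in G_p.
\end{equation}
The inclusion holds because $\gamma$ gives a path in $X_{\le q'}$. The equality holds because $\gamma$, followed by a path from $p'$ to $o$ in $X_{\ge q'}$, gives a path from $p$ to $o$ in $X_{\ge q}$. Since $X_m$ is connected, the subgroup $L_q=c_p(G_p)$ depends only on $q$, and $L_q\subset L_{q'}$ whenever there is a morphism $q\to q'$. We obtain a functor $BL\colon q\mapsto BL_q$ from $\cQ$ to \emph{pointed} spaces.

\emph{The second functor.} Factor $X_{\le q}\to B\Gamma$, functorially in $q$, as
\[
X_{\le q}\to Y(q)\to B\Gamma,
\]
where the first map has connected fibres and the second has discrete fibres. Then $Y(q)$ is connected and aspherical, with fundamental group $G_p$ at $p\in X_q$. The functor $Y$ comes with no base point, but its restriction to $\cP$ has one. Namely, $q\mapsto X_{\le q}$ is the left Kan extension along $\bar F$ of the constant functor $*$, and the unit of the adjunction gives a natural transformation $\tau\colon *\to Y\bar F$. Its value at an object $p$ comes from $p$ itself, viewed as a point of $X_{\bar Fp}$. The composite of $\tau$ with the map to the constant functor $B\Gamma$ corresponds to $\kappa\colon|\cP|\to B\Gamma$.

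\emph{Comparison.} Pointed connected aspherical spaces form the ordinary category of groups. In these terms $Y\bar F$, pointed by $\tau$, is the functor $p\mapsto G_p$ on which a morphism $\gamma$ of $\cP$ acts by conjugation. Such a morphism defines a path in $X_{\bar F\gamma}$. So by \eqref{eq:transport} the isomorphisms $c_p\colon G_p\to L_{\bar Fp}$ give an equivalence $Y\bar F\simeq(BL)\bar F$ of functors to pointed spaces.

Forget the base points. Since $\bar F$ is a homotopy epimorphism, this equivalence is the restriction of an equivalence $Y\simeq BL$ of functors from $\cQ$ to spaces. Transporting the base point of $BL$ along it, we extend $\tau$ to a natural transformation $*\to Y$ on $\cQ$. Hence $\kappa$ factors through $|\cQ|\simeq *$. But $\kappa$ is surjective on fundamental groups, so $\Gamma$ is trivial.
\end{proof}

\begin{theorem}\label{thm:main}
A functor $F\colon\cA\to\cB$ is a homotopy epimorphism of $\infty$-categories if and only if, for every morphism $u$ of $\cB$,
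\begin{enumerate}
\item the space $Z(u)$ is acyclic, and
\item the group $\pi_1Z(u)$ is normally generated by interchange commutators.
\end{enumerate}
A map $A\to B$ is a homotopy epimorphism of topological monoids if and only if the fibres $Z(u)$ of $B\otimes_AB\to B$ satisfy the same two conditions.
\end{theorem}
\begin{proof}
The first statement combines Lemmas \ref{lem:local}, \ref{lem:suff} and \ref{lem:nec}. Regarding a monoid as a pointed $\infty$-category with one object is a fully faithful left adjoint \cite[\S6.3]{GH}. Pushouts of pointed $\infty$-categories are computed on the underlying $\infty$-categories. So this passage preserves and reflects homotopy epimorphisms, and the second statement follows.
\end{proof}

\begin{example}\label{ex:groups}
Suppose that $\cB$ is an $\infty$-groupoid. Then all maps in \eqref{eq:square} are equivalences, so every commutator is an interchange commutator. Acyclic spaces have perfect fundamental groups, and so (1) implies (2). For a map of topological groups, $Z(u)$ is the fibre of the map of classifying spaces, and we recover the link with acyclic maps found in \cite{Rap} and \cite[Theorem 5.5]{CL}.

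In particular, if $G$ is a nontrivial acyclic discrete group, then $G\to1$ is a homotopy epimorphism whose multiplication map $BG\to *$ is not an equivalence. So the first implication in \eqref{eq:chain} is strict; cf.\ \cite[Remark 4.4]{Bam} for this failure.
\end{example}

\section{An acyclic functor that is not a homotopy epimorphism}
We now show that condition (2) of Theorem \ref{thm:main} cannot be omitted. Following Baumslag, Dyer and Heller \cite{BDH}, we kill primitive homology classes by means of diagonal maps. Their argument also uses conjugation, which is not available here. We replace it by a counting argument of the kind used by Greechie \cite{Gre}.

\subsection{A complex of groups}
Let $\Lambda$ be the complete bipartite graph with four white and five black vertices. Let $\Pi$ be the poset consisting of a least element $t$, the edges $e$ of $\Lambda$ and its vertices $v$, with $e<v$ when $v$ is an endpoint of $e$. Put
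\[
S_t=\{*\},\qquad S_e=\{e,*\},\qquad S_v=\{\text{edges at }v\}.
\]
For $\sigma\le\tau$ there are compatible surjections $S_\tau\to S_\sigma$; the map $S_v\to S_e$ fixes $e$ and sends the other edges to $*$. For a group, poset or category $H$ they induce diagonal embeddings $\delta\colon H^{S_\sigma}\to H^{S_\tau}$. For a group $H$, let $M(H)$ be the colimit of the $H^{S_\sigma}$ in the ordinary category of groups.

\begin{lem}\label{lem:group}
The homomorphism $H=H^{S_t}\to M(H)$ is injective and sends the centre of $H$ into the centre of $M(H)$.
\end{lem}
\begin{proof}
The second claim holds because the centre of $H$ is central in every $H^{S_\sigma}$.

For the first we use the developability theorem \cite[Theorems II.12.28 and III.$\cC$.4.17]{BH}. Suppose that a diagram of groups and injections is indexed by a finite poset whose order complex is simply connected and has a piecewise Euclidean metric. If the local developments are nonpositively curved, then all the groups inject into the colimit. In dimension two the curvature condition says that the links of vertices in the local developments have no circuit shorter than $2\pi$.

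The order complex of $\Pi$ is a cone. Give each triangle $t<e<v$ the angles $\pi/4$, $\pi/2$, $\pi/4$, in that order. The link at $t$ is the barycentric subdivision of $\Lambda$, whose circuits have at least eight edges, each of length $\pi/4$. The link at $e$ is a complete bipartite graph with edges of length $\pi/2$.

The link at $v$ has as vertices the cosets in $H^{S_v}$ of $H^{S_t}$ and of the $H^{S_e}$ with $e\in S_v$. Its edges are the inclusions of cosets, and have length $\pi/4$. A circuit with $2m$ edges gives a relation
\[
h_1\cdots h_m\in H^{S_t},\qquad h_i\in H^{S_{e_i}}\setminus H^{S_t},
\]
with cyclically consecutive $e_i$ distinct. If $m\le3$, the $e_i$ are pairwise distinct, and since $|S_v|\ge4$ some $s\in S_v$ is not among them. The coordinates at $e_1$ and $s$ then differ for $h_1$ and agree for the other $h_i$. So they differ for the product, which cannot lie in the diagonal $H^{S_t}$. Thus $m\ge4$, as required.
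\end{proof}

\begin{rem}
For cyclic $H$, the group $M(H)$ is a solution group of the type that arises from the Mermin--Peres magic square. In that case Lemma \ref{lem:group} follows from a theorem of Slofstra and Zhang \cite{SZ}, who also suggested an approach through complexes of groups.
\end{rem}

\subsection{Labelled posets}
A \emph{labelled poset} consists of a poset $P$, a group $K$, and subgroups $K_{xy}\subset K$ for $x\le y$, such that
\[
K_{xx}=1,\qquad K_{xy},K_{yz}\subset K_{xz},\qquad [K_{xy},K_{yz}]=1\qquad(x\le y\le z).
\]
It follows that $K_{xx'}$ commutes with $K_{yy'}$ whenever $x'\le y$. An \emph{extension} is a labelled poset $(P',K')$ with $P$ a subposet of $P'$, $K\subset K'$ and $K_{xy}\subset K'_{xy}$.

A labelled poset defines a category $\cA$ with object set $P$. The morphisms $x\to y$ are the elements of $K_{xy}$, called their \emph{labels}, and they are composed by multiplication. For the projection $F\colon\cA\to P$, the space of factorizations of $x\le y$ is
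\[
Z(x,y)=|\cA[x,y]|,
\]
where $\cA[x,y]$ is the full subcategory on the interval $[x,y]$. This space is connected, since $x$ maps to every object of $\cA[x,y]$.

Recall that a homology class $\zeta$ of positive degree, with field coefficients, is \emph{primitive} if the diagonal sends it to $\zeta\otimes1+1\otimes\zeta$.

\begin{lem}\label{lem:kill}
Let $(P,K)$ be a labelled poset with $P$ finite, and let $x<y$. There is an extension $(P',K')$ with $P'$ finite such that $i\colon Z(x,y)\to Z'(x,y)$ kills all primitive homology classes, over every field.
\end{lem}
\begin{proof}
Put $I=[x,y]$, $H=K_{xy}$ and $M=M(H)$, and let $C$ be the centralizer of $H$ in $K$.

\emph{The group.} The intersection $H\cap C$ is the centre of $H$, so it is central in both $M$ and $C$. Let $M\circ C$ be the quotient of $M\times C$ by the elements $(z,z^{-1})$ with $z\in H\cap C$. By Lemma \ref{lem:group} it contains a copy of the subgroup $HC$ of $K$. Form the amalgamated free product
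\[
K'=K*_{HC}(M\circ C).
\]
It contains $K$ and $M$, the two copies of $H$ in it agree, and $M$ commutes with $C$.

\emph{The poset.} Let $J$ consist of the pairs $(\sigma,a)$ with $\sigma\in\Pi$ and $a\in I^{S_\sigma}$. Set $(\sigma,a)\le(\tau,b)$ when $\sigma\le\tau$ and $\delta a\le b$. Let $P'$ be the union of $P$ and $J$, with the least element $(t,x)$ of $J$ identified with $x$. Keep the orders on $P$ and $J$, and for $p\in P$ and $j\in J\setminus\{x\}$ declare that
\[
p<j\iff p\le x,\qquad\qquad j<p\iff y\le p,\ \text{ or }\ j=(t,a)\text{ with }a\le p.
\]
No element of $P$ lies above one element of $J\setminus\{x\}$ and below another. The remaining cases of transitivity are immediate, so this is a partial order. The interval $[x,y]$ of $P'$ contains $J$.

\emph{The labels.} Attach the \emph{old} group $K_{pp'}$ to each pair $p\le p'$ in $P$. Attach to each pair $(\sigma,a)\le(\sigma,b)$ the \emph{new} group given by the image in $M$ of $\prod_{s\in S_\sigma}K_{a_sb_s}$. Let $K'_{rr'}$ be generated by the groups attached to pairs lying in $[r,r']$.

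Only the commutation axiom needs checking. Let $U$ be attached to $r\le r'$ and $V$ to $s\le s'$, with $r'\le s$.
\begin{itemize}
\item If both are old, they commute in $K$.
\item If both are new and $s=(\tau,b)$, they commute coordinatewise in $H^{S_\tau}$.
\item If $U$ is old and $V$ is new, then $r'\le x$. So $U\subset C$, while $V\subset M$.
\item Suppose that $U$ is new and $V$ is old. If $y\le s$, then $V\subset C$, while $U\subset M$. Otherwise $r'=(t,a)$ with $a\le s$. Then $U=K_{a'a}$ for some $a'$, and this commutes with $V$ in $K$.
\end{itemize}

\emph{The homology.} The new groups provide functors
\[
\psi_\sigma\colon\cA[x,y]^{S_\sigma}\to\cA'[x,y],\qquad a\mapsto(\sigma,a).
\]
Morphisms with label $1$ give natural transformations $\psi_\sigma\to\psi_\tau\delta$ for $\sigma\le\tau$, and also one from $\psi_t$ to the inclusion $i$. Let $\iota_e$ denote the inclusion of $\cA[x,y]$ as the factor indexed by $e$, the other coordinates being constant at $x$. It is compatible with $\delta\colon\cA[x,y]^{S_e}\to\cA[x,y]^{S_v}$.

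Let $\zeta$ be primitive, and put $\zeta_e=(\psi_e\iota_e)_*\zeta$. Then $\zeta_e=(\psi_v\iota_e)_*\zeta$ for both endpoints $v$ of $e$. So for every vertex $v$, primitivity gives
\[
i_*\zeta=(\psi_t)_*\zeta=(\psi_v\delta)_*\zeta=\sum_{e\in S_v}(\psi_v\iota_e)_*\zeta=\sum_{e\in S_v}\zeta_e.
\]
Sum this over the white vertices, and then over the black ones. We get $4\,i_*\zeta=\sum_e\zeta_e=5\,i_*\zeta$, so $i_*\zeta=0$.
\end{proof}

\begin{theorem}\label{thm:counter}\
\begin{enumerate}
\item There is an acyclic functor from an ordinary category to a poset that is not a homotopy epimorphism.
\item There is a homomorphism $A\to B$ of discrete monoids that is not a homotopy epimorphism of topological monoids, although $\ZZ[A]\to\ZZ[B]$ is a homological epimorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Start with the poset $\{a<b\}$ and $K=K_{ab}=\ZZ/2$. Apply Lemma \ref{lem:kill} countably many times, arranging that every pair $x<y$ that ever appears is treated infinitely often. Let $(P,K)$ be the union and $F\colon\cA\to P$ its projection.

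Each $Z(x,x)$ is a point. For $x<y$ and a field $k$, we show by induction on $n\ge1$ that $H_n(Z(x,y);k)=0$. Any class comes from a class $\zeta$ at a finite stage. The reduced coproduct of $\zeta$ involves finitely many classes of degrees strictly between $0$ and $n$, and by induction these all vanish at some later stage. From then on the image of $\zeta$ is primitive, so it is killed the next time that $x<y$ is treated. Since $k$ is arbitrary, $F$ is acyclic.

Labels define a functor from $\cA[a,b]$ to the group $K$, and so a homomorphism $\pi_1Z(a,b)\to K$. It is nontrivial, as there are parallel morphisms $a\to b$ with different labels. For $a\le z\le b$, loops in $Z(a,z)$ map into $K_{az}$, and loops in $Z(z,b)$ map into $K_{zb}$. So all interchange commutators map to $1$. By Theorem \ref{thm:main}, $F$ is not a homotopy epimorphism.

(2) Let $A$ consist of the morphisms of $\cA$ and two further elements $0$ and $1$. Here $1$ is the unit, $0$ is absorbing, and the product of two morphisms is their composite if defined and $0$ otherwise. Form $B$ from $P$ in the same way.

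Let $u\in B$ be the morphism $a\le b$. Only $1$ and the morphisms of $\cA[a,b]$ act in its category of factorizations. Give $1$ the trivial label. As in (1), labels define a nontrivial homomorphism $\pi_1Z(u)\to K$ that kills the interchange commutators; in the additional factorizations with $v=1$ or $w=1$, the corresponding factor contributes only trivial labels. So $A\to B$ is not a homotopy epimorphism.

Let $R$ and $S$ be the nonunital rings freely spanned by the morphisms of $\cA$ and of $P$, and let $R^+$ and $S^+$ be their unitalizations. The central idempotent $0\in A$ gives compatible splittings $\ZZ[A]\cong\ZZ\times R^+$ and $\ZZ[B]\cong\ZZ\times S^+$. It remains to treat $R^+\to S^+$.

Write $e_x\in R$ for the identity of $x$. The bar construction over $\cA$ resolves the left modules $R$ and $S$ by sums of the projective modules $R^+e_x$, and similarly on the right. The $e_x$ act by zero on $\ZZ=R^+/R$. So the derived tensor product over $R^+$ of $\ZZ$ with $R$ or $S$, in either order, is zero. Consequently $\ZZ\otimes^{\mathbb L}_{R^+}\ZZ\simeq\ZZ$. The same resolution gives
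\[
S\otimes^{\mathbb L}_{R^+}S\simeq\bigoplus_{x\le y}C_*(Z(x,y);\ZZ)\simeq S.
\]
Applying the exact sequence $0\to S\to S^+\to\ZZ\to0$ in both variables, we conclude that the multiplication $S^+\otimes^{\mathbb L}_{R^+}S^+\to S^+$ is a quasi-isomorphism.
\end{proof}

\begin{rem}
Since $B$ is discrete, the statement about $\ZZ[A]\to\ZZ[B]$ says precisely that $\mu$ is acyclic. So the second implication in \eqref{eq:chain} is strict, and by Corollary \ref{cor:spaces} the map $A\to B$ is $0$-cotruncated without being $(-1)$-cotruncated. For topological groups, chain algebras detect homotopy epimorphisms \cite[Theorem 5.5]{CL}. The example shows that for monoids they do not.
\end{rem}

\section{Homotopy epimorphisms of $E_n$-algebras}
Let $k$ be a field. A map of $E_n$-algebras over $k$ is a homological epimorphism if its underlying map of associative algebras is one. Such a map is a homotopy epimorphism of $E_n$-algebras. This is known, cf.\ \cite{HS}; for $1<n<\infty$ it also follows from Theorem \ref{thm:general}(1), with $\cV$ the $\infty$-category of $E_{n-1}$-algebras. We determine when the converse holds. The example below imitates the telescopes of commutators used to build acyclic spaces \cite{BC}.

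\begin{theorem}\label{thm:En}
Let $1\le n\le\infty$. Every homotopy epimorphism of $E_n$-algebras over $k$ is a homological epimorphism if and only if $n=1$ or $n=\infty$.
\end{theorem}
\begin{proof}
The case $n=1$ is Corollary \ref{cor:stable}. For $n=\infty$ the map $\mu$ is the codiagonal.

Let $1<n<\infty$. The Browder bracket has degree $n-1$, so the bracket of two classes of degree $1-n$ has degree $1-n$ again. Let $A_i$ be the free $E_n$-algebra on generators $x_w$ of degree $1-n$, indexed by the binary words $w$ of length $i$. Define maps of augmented algebras
\[
A_i\to A_{i+1},\qquad x_w\mapsto\{x_{w0},x_{w1}\},
\]
and let $A$ be their colimit. We claim that the augmentation $A\to k$ is a homotopy epimorphism but not a homological one.

Let $D$ be an $E_n$-algebra, and let $W$ be the space of maps of complexes to $D$ from $k$ placed in degree $1-n$. Then $\Map(A_i,D)\simeq W^{2^i}$, and the transition maps are products of copies of the bracket $W\times W\to W$. The bracket is null-homotopic on each axis, so it is zero on all homotopy groups of positive degree at the base point. By the Milnor sequence, the component of $\Map(A,D)$ containing $A\to k\to D$ is contractible. Since $\Map(k,D)$ is contractible, $A\to k$ is a homotopy epimorphism.

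The space of $r$ distinct ordered points in $\mathbb R^n$ is equivariantly homotopy equivalent to a free $\Sigma_r$-CW complex of dimension $(r-1)(n-1)$ \cite{BZ}. So for $r\ge1$ the weight $r$ part of $A_i$ has homology in degrees at most
\[
r(1-n)+(r-1)(n-1)=1-n.
\]
The augmentation ideal $\bar A$ of $A$ therefore has homology in degrees at most $1-n$. The generator of $A_0$ maps to an iterated bracket of distinct generators in each $A_i$. This is nonzero by Cohen's computation of the homology of the $E_n$ operad \cite{Coh}. Hence $H_{1-n}(\bar A)\ne0$.

The bar construction filters the cofibre of $k\to k\otimes_Ak$ with quotients $(\Sigma\bar A)^{\otimes s}$, for $s\ge1$. Since $2-n\le0$, none of these has homology in degree $3-n$. So the nonzero group $H_{2-n}(\Sigma\bar A)$ injects into the homology of the cofibre, and $k\otimes_Ak\to k$ is not an equivalence.
\end{proof}

\begin{thebibliography}{99}
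\bibitem{AF} D. Ayala and J. Francis, \emph{Fibrations of $\infty$-categories}, High. Struct. 4 (2020), 168--265.
\bibitem{Bam} F. Bambozzi, \emph{Homological and homotopical epimorphisms in monoidal $\infty$-categories}, arXiv:2610.34592.
\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.
\bibitem{BC} A. J. Berrick and C. Casacuberta, \emph{A universal space for plus-constructions}, Topology 38 (1999), 467--477.
\bibitem{BZ} P. Blagojevi\'c and G. Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. 200 (2014), 49--77.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.
\bibitem{CL} J. Chuang and A. Lazarev, \emph{Homological epimorphisms, homotopy epimorphisms and acyclic maps}, arXiv:1908.11283.
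\bibitem{Coh} F. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.
\bibitem{GHN} D. Gepner, R. Haugseng and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.
\bibitem{Gre} R. Greechie, \emph{Orthomodular lattices admitting no states}, J. Combin. Theory Ser. A 10 (1971), 119--132.
\bibitem{HH} J.-C. Hausmann and D. Husemoller, \emph{Acyclic maps}, Enseign. Math. 25 (1979), 53--75.
\bibitem{HS} F. Hebestreit and P. Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.
\bibitem{Isb} J. Isbell, \emph{Epimorphisms and dominions}, in: Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.
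\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{Ram} M. Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.
\bibitem{Rap} G. Raptis, \emph{Some characterizations of acyclic maps}, J. Homotopy Relat. Struct. 14 (2019), 773--785.
\bibitem{Sil} L. Silver, \emph{Noncommutative localizations and applications}, J. Algebra 7 (1967), 44--76.
\bibitem{SZ} W. Slofstra and L.-M. Zhang, \emph{Operator solutions of linear systems and small cancellation}, arXiv:2412.10305.
\end{thebibliography}
\end{document}
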